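\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}{Setting}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Accuracy of Leave-One-Out Cross-Validation for Nearest Neighbor Rules in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well the leave-one-out error of a $k$-nearest neighbor rule estimates its risk. Bounds on the mean squared error that do not involve the dimension have been known since 1978, but the known exponential inequalities involve a constant that grows exponentially with the dimension. We remove this constant and determine the optimal exponent. For every distribution and every notion of distance, a deviation of size $\eps$ has probability at most $C\exp(-cn\eps^2/k)$ for any rule based on $k$ neighbors, and at most $C\exp\{-c(n\eps/k)\log(1+\eps\sqrt k)\}$ for the binary majority vote. Both exponents are sharp up to constants when $k/n\le\eps\le c$. We also show that minimizing the leave-one-out error of the majority vote over all $k<n$ yields a dimension-free oracle inequality, and hence a universally consistent classifier. Our analysis of the majority vote reduces the problem to a snowball sample and uses the fact that invariant selection events preserve symmetry.
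\end{abstract}

\section{Introduction}
Nearest neighbor rules are among the most widely used methods of prediction, and today they are often applied to embeddings with hundreds or thousands of coordinates. The standard way to assess such a rule, and to choose the number $k$ of neighbors, is leave-one-out cross-validation. It is therefore important to know how far the leave-one-out error $\widehat R$, also called the deleted estimate, can be from the risk $R$ of the rule trained on all $n$ observations.

The first distribution-free answer is due to \citet{rogers}, in the paper that began the theory of algorithmic stability. For any rule that depends only on the $k$ nearest neighbors, they show that $\E(\widehat R-R)^2\le Ck/n$. For the majority vote, Devroye and Wagner improved the right side to $C\sqrt k/n$; see \citet[Chapter 24]{dgl}. These bounds do not involve the dimension, but they give only polynomial tails. \citet{dw} also proved an exponential inequality for data in $\mathbb R^d$, of the form
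\begin{align}
\label{eq:dw}
P(|\widehat R-R|>\eps)\le C\exp\left(-\frac{cn\eps^3}{k\gamma_d}\right).
\end{align}
Here $\gamma_d$ bounds the number of points that can share a nearest neighbor. It grows exponentially with $d$, so (\ref{eq:dw}) is vacuous unless $d=O(\log n)$.

Later work has not reconciled these two kinds of guarantee. Bounded difference arguments and the moment inequalities of \citet{celisse} replace $\eps^3$ by $\eps^2$, but they retain $\gamma_d$. The exponential inequalities of \citet{be}, \citet{fv} and \citet{bkz} require uniform stability, which nearest neighbor classifiers lack; see \citet{lei} for a recent account of stability and cross-validation. \citet{bax} obtain exponential error bounds with range of order $\sqrt{(k+\log n)/n}$ without a geometric constant, but they do so by replacing the deleted estimate with a different, more elaborate one. The obstacle is that a single observation may be a neighbor of a large part of the sample. Such hubs are common in high dimension \citep{hubs}, and in their presence neither $\widehat R$ nor $R$ need concentrate. To our knowledge, it has remained open whether their difference always has exponential tails.

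In this paper, we show that it does, and we find the optimal exponent. For the majority vote, with any distribution and any dissimilarity function, we prove that
\begin{align}
\label{eq:main}
P(|\widehat R-R|>\eps)\le C\exp\left(-\frac{cn\eps}{k}\log(1+\eps\sqrt k)\right).
\end{align}
For general rules based on $k$ neighbors, the exponent is $cn\eps^2/k$. We give matching lower bounds in both cases. These results improve on (\ref{eq:dw}) even when $d=1$.

We then turn to the choice of $k$. A union bound in (\ref{eq:dw}) justifies cross-validation in fixed dimension over a range $k=o(n/\log n)$. No two-sided inequality can cover all $k<n$, because the deleted estimate can fail badly when $k$ is of order $n$. We show that, with high probability, all such failures are overestimates. It follows that unrestricted cross-validation has expected risk within $O(n^{-1/10})$ of the best $k$, in every space.

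Our approach to the majority vote comes from network sampling. \citet{lunde} observed that an exchangeable array stays exchangeable after conditioning on a selection event that is invariant under the relevant permutations, and used this to validate conformal prediction in ego networks and snowball samples. We regard each observation as referring the observations that are pivotal for its prediction. We bound the moment generating function of the error by that of the first wave of a snowball sample in this referral graph, where a hub counts only once. Invariance then shows that the vote of each new seed is still random, given the ties already found. The reduction to a snowball sample builds on the exchangeable pairs method of \citet{chatterjee}.

Section \ref{sec:setup} gives the setup. Section \ref{sec:exp} states the exponential inequalities and the lower bounds, and Section \ref{sec:select} treats the choice of $k$. Proofs are given in the Appendix.

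\section{Problem Setup and Notation}
\label{sec:setup}
\subsection{The Deleted Estimate}
Let $Z_0,Z_1,\ldots,Z_n$ be i.i.d., with $Z_i=(X_i,Y_i)$, and write $[n]=\{1,\ldots,n\}$. For $I\subseteq[n]$, let $\ell(z;I)\in[0,1]$ be the loss at $z$ of a rule trained on $(Z_i)_{i\in I}$. We assume that it is a measurable function of $z$ and the training points, symmetric in the latter. Let $R(I)=\E[\ell(Z_0;I)\mid Z_1,\ldots,Z_n]$. The risk and the deleted estimate are
\begin{align*}
R=R([n]),\qquad \widehat R=\frac1n\sum_{j=1}^n\ell(Z_j;[n]\setminus j).
\end{align*}
The letters $c$ and $C$ denote positive universal constants, whose values may change from line to line.

\subsection{Nearest Neighbor Rules}
The covariates take values in a measurable space $\mathcal X$ with a measurable dissimilarity $\rho:\mathcal X^2\to\mathbb R$. We assume neither symmetry nor the triangle inequality. To break distance ties, each observation carries an independent uniform mark $U_i$, which we regard as part of $X_i$. Seen from $x$, the observations are ordered lexicographically by $(\rho(x,X_i),U_i)$, and the first $k$ are its nearest neighbors. We always take $1\le k<n$.

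Our most general result needs only the following condition, which limits the total effect of deleting each training point in turn.

\begin{assumption}
\label{as:total}
For every $1\le m\le n$, almost surely,
\begin{align*}
\sum_{j=1}^m\big|\ell(Z_0;[m])-\ell(Z_0;[m]\setminus j)\big|\le\kappa .
\end{align*}
\end{assumption}

The assumption allows one training point to change the loss at every test point from $0$ to $1$. We have the following examples in mind.

\begin{setting}[Local Rules]
\label{set:local}
A rule is $k$-local if its prediction at $x$ is a function of $x$ and the ordered list of its $k$ nearest observations, or of all observations if there are fewer than $k$. The label space is arbitrary. Deleting a point outside this list has no effect, so Assumption \ref{as:total} holds with $\kappa=k$.
\end{setting}

\begin{setting}[Local Averages]
\label{set:average}
Let $Y\in[0,1]$ and use squared loss. Consider the average response of the $k$ nearest neighbors, or a Nadaraya--Watson estimate with any nonnegative kernel, with empty averages set to $0$. Deleting a point changes the prediction by at most the weight of that point, and the weights sum to at most one. Hence $\kappa=2$, for every $k$ and every bandwidth.
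\end{setting}

\begin{setting}[Majority Vote]
\label{set:majority}
Let $Y\in\{0,1\}$ and use misclassification loss. Put $r_1=\lfloor k/2\rfloor+1$ and $r_0=k+1-r_1$. For $|I|\ge k$, the prediction $\hat g(x;I)$ is the unique label $y$ held by at least $r_y$ of the $k$ nearest neighbors of $x$ in $I$.
\end{setting}

\subsection{Invariant Selection Events}
\citet[Theorem 3.1]{lunde} proves that exchangeability within a selected set survives conditioning on an invariant selection event. We use this principle in the following standard form, which allows other groups.

\begin{lemma}[Invariant Selection]
\label{lem:invariant}
Suppose that a finite group $G$ acts measurably on the values of $V$ and preserves its law. Let $E$ and $T$ be measurable sets, with $E$ invariant under $G$. If $|\{g\in G:gv\in T\}|\le p|G|$ for every $v\in E$, then
\begin{align*}
P(V\in E\cap T)\le p\,P(V\in E).
\end{align*}
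\end{lemma}
Indeed, $P(V\in E,\,V\in T)=P(V\in E,\,gV\in T)$ for each $g$, and we may average over $g$.

\section{Dimension-Free Exponential Inequalities}
\label{sec:exp}
\subsection{General Local Rules}
Our first result shows that the Rogers--Wagner bound holds in sub-Gaussian form.

\begin{theorem}[Sub-Gaussian Tails for the Deleted Estimate]
\label{thm:local}
Under Assumption \ref{as:total}, for every $\eps>0$,
\begin{align*}
P(|\widehat R-R|>\eps)\le2\exp\left(-\frac{n\eps^2}{32\kappa+16}\right).
\end{align*}
In particular, this holds with $\kappa=k$ for every $k$-local rule.
\end{theorem}

The proof compares the samples of sizes $m$ and $m-1$. The terms that hubs could make large add up to a difference of two moment generating functions, which an induction on $m$ absorbs.

\begin{remark}
Theorem \ref{thm:local} also applies to estimates of Good--Turing type. If $\ell(z;I)$ indicates that no training point lies within a fixed distance of $z$, then $\kappa=1$ and $R$ is the missing mass in a metric space, studied by \citet{maurer}. If it indicates that $z\in\mathbb R^d$ lies outside the convex hull of the training points, then $\kappa=d+1$ by Carath\'eodory's theorem. Mean squared error bounds for this estimate are given by \citet{cdh}.
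\end{remark}

\subsection{The Majority Vote}
A majority vote is sensitive to single observations only when it is nearly tied, and at a given point this has probability $O(k^{-1/2})$. However, hubs can tie the vote at all points at once, so the number of ties does not concentrate. The next theorem shows that the full gain is nevertheless available at every confidence level.

\begin{theorem}[Bennett Inequality for the Majority Vote]
\label{thm:majority}
In Setting \ref{set:majority}, for every $0<\eps\le1$,
\begin{align*}
P(|\widehat R-R|>\eps)\le15\exp\left(-\frac{n\eps}{5600\,k}\log(1+\eps\sqrt k)\right).
\end{align*}
\end{theorem}

In particular, with probability at least $1-\delta$,
\begin{align*}
|\widehat R-R|\le C\left(k^{1/4}\sqrt{\frac{\log(15/\delta)}{n}}+\frac{k\log(15/\delta)}{n}\right).
\end{align*}

We now describe the main step of the proof. After symmetrization, the error is a combination of sums of the form
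\begin{align}
\label{eq:H}
H=\sum_{i=1}^m\sigma_ih_i(\sigma),
\end{align}
where $\sigma$ is uniform on $\{-1,1\}^m$ and $h_i(\sigma)\in\{0,1\}$ does not depend on $\sigma_i$. Let $\sigma^j$ be $\sigma$ with coordinate $j$ flipped. We say that $i$ \emph{refers} $j$ if $h_i(\sigma)\ne h_i(\sigma^j)$. For a set of seeds $A\subseteq[m]$, let the \emph{first wave} $\mathcal W(A)$ consist of all indices referred by some seed. It may include seeds.

\begin{proposition}[Reduction to a Snowball Sample]
\label{prop:snowball}
Let $\lambda\ge0$, and let $A$ contain each index independently with probability $1-e^{-\lambda}$, independently of $\sigma$. Then
\begin{align*}
\E e^{\pm\lambda H}\le e^{2m\lambda^2}\,\E e^{\lambda|\mathcal W(A)|}.
\end{align*}
Moreover, if each $h_i$ depends on at most $D$ coordinates, then $\E e^{\pm\lambda H}\le e^{(D+2)m\lambda^2}$.
\end{proposition}

The second statement is close to the bounds of \citet{mw} on predicting one bit from a few others. The first statement is what yields (\ref{eq:main}). A seed enlarges the wave only if its vote is nearly tied. If it brings $s$ new neighbors, then the ties of earlier seeds are invariant under flipping these $s$ coordinates. By Lemma \ref{lem:invariant}, the new tie therefore costs a factor $O(s^{-1/2})$.

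\subsection{Lower Bounds}
Neither exponent can be improved by more than a constant factor. The \emph{parity rule} is the $k$-local rule that predicts $1$ when an odd number of the $k$ nearest neighbors have label $1$, and $0$ otherwise.

\begin{theorem}[Optimality of the Exponents]
\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Whenever $k/n\le\eps\le c$, there is a distribution with Euclidean covariates and binary labels under which, for misclassification loss,
\begin{align*}
P(|\widehat R-R|>\eps)&\ge c\exp\left(-\frac{Cn\eps}{k}\log(1+\eps\sqrt k)\right)&&\text{for the majority vote,}\\
P(|\widehat R-R|>\eps)&\ge c\exp\left(-\frac{Cn\eps^2}{k}\right)&&\text{for the parity rule.}
\end{align*}
\end{theorem}

\section{Selecting the Number of Neighbors}
\label{sec:select}
We now write $R_k$ and $\widehat R_k$ to show the dependence on $k$, and we let $\hat k$ minimize $\widehat R_k$ over $1\le k<n$. In Setting \ref{set:average}, Theorem \ref{thm:local} and a union bound show that, with probability at least $1-\delta$,
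\begin{align*}
R_{\hat k}\le\min_{k<n}R_k+2\sqrt{\frac{80\log(2n/\delta)}{n}}.
\end{align*}
This is a dimension-free counterpart, for bounded responses, of the oracle inequality of \citet{azadkia}.

Classification is harder. Suppose that the labels are fair coins, that $n$ is even and that $k=n-1$. With probability of order $n^{-1/2}$ the labels split evenly, and then $\widehat R_k=1$ although $R_k=1/2$. Failure probabilities of this size cannot be summed over $k$. In this example the estimate is pessimistic, and the next theorem shows that this is no accident.

\begin{theorem}[Unrestricted Cross-Validation]
\label{thm:select}
In Setting \ref{set:majority}, for every distribution and every dissimilarity,
\begin{align*}
P\left(\max_{1\le k<n}(R_k-\widehat R_k)>13n^{-1/10}\right)\le Cn^{-2}.
\end{align*}
Consequently,
\begin{align*}
\E R_{\hat k}\le\min_{1\le k<n}\E R_k+Cn^{-1/10}.
\end{align*}
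\end{theorem}

Thus the cross-validated rule is consistent whenever some deterministic sequence $k_n$ is. In $\mathbb R^d$, the theorem of \citet{stone} states that $\E R_{k_n}$ tends to the Bayes risk for every distribution if $k_n\to\infty$ and $k_n/n\to0$. (See \citet[Theorem 6.4]{dgl}; breaking ties by index, as is done there, gives the same expected risk as our marks.) Hence the cross-validated rule is universally consistent in $\mathbb R^d$. We know of no earlier proof of this fact that leaves the range of $k$ unrestricted.

The theorem rests on a one-sided bound for sums of the form (\ref{eq:H}). Put $b_j=(1+\sigma_j)/2$ and $b(N)=\sum_{j\in N}b_j$.

\begin{proposition}[One-Sided Bound for Counting Rules]
\label{prop:onesided}
Let $m\le L$ and $h_i=\ind\{b(N_i)\ge r\}$, where $r$ is an integer and the sets $N_i\subseteq[m]\setminus i$ are arbitrary. Then
\begin{align*}
P(H>3L^{0.9})\le CL^{-4}.
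\end{align*}
\end{proposition}

The neighborhoods $N_i$ may have any size. To prove the proposition, we select a bounded number of nearly tied seeds and cut $[m]$ into the cells generated by their neighborhoods. These ties are invariant under permutations within cells. We deduce that, for a suitable selection, almost every other tied index has a neighborhood close to a union of cells. Given the cell counts, such an index depends on few coordinates, and its own coordinate can only lower its contribution to $H$.

\section{Discussion}
We have shown that the accuracy of the deleted estimate for nearest neighbor rules does not depend on the geometry of the covariates, and we have identified the worst-case tail exponent. Some questions remain. We have not optimized the constants, and the constant $C$ in Theorem \ref{thm:select} is so large that this theorem should be read as an asymptotic statement, uniform over distributions and spaces. We do not know the best exponent in place of $1/10$. Our lower bounds do not cover $\eps<k/n$. Finally, plurality votes with more than two classes and weighted votes are covered by Theorem \ref{thm:local}, but our proofs of Theorems \ref{thm:majority} and \ref{thm:select} use the structure of the binary, unweighted vote.

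\appendix
\section{Properties of the Binomial Distribution}
We use the following standard facts, in which $s,r\ge1$ are integers.
\begin{itemize}
\item[(B1)] Every value of $\Bin(s,1/2)$ has probability at most $\min(1/2,s^{-1/2})$.
\item[(B2)] $P(\Bin(s,1/2)\le s/4)\le e^{-s/8}$, by Hoeffding's inequality.
\item[(B3)] $\Bin(s,\theta)$ has a median between $\lfloor s\theta\rfloor$ and $\lceil s\theta\rceil$ \citep{kaas}.
\item[(B4)] If $\max(r,2r-3\sqrt r)\le s\le2r$, then $P(\Bin(s,1/2)=r)\ge c/\sqrt r$, by Stirling's formula.
\end{itemize}

\section{Proofs for Section \ref{sec:exp}}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $v=1+2\kappa$. For $I\subseteq[n]$ and $\lambda\ge0$, define
\begin{align*}
F(I)=\sum_{i\in I}\{\ell(Z_i;I\setminus i)-R(I\setminus i)\},\qquad M_m(\lambda)=\E e^{\lambda F([m])}.
\end{align*}
We show by induction that $M_m(\lambda)\le e^{mv\lambda^2}$. This is trivial for $m=0$.

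For $m\ge1$, write $F=F([m])$ and $F^{(j)}=F([m]\setminus j)$, and let $g_j$ be the $j$th summand of $F$. For each $i$, we apply Assumption \ref{as:total} to the training set $[m]\setminus i$, once at the test point $Z_i$ and once after averaging over $Z_0$. Since $|g_j|\le1$, this gives
\begin{align}
\label{eq:total}
\sum_{j=1}^m|F-F^{(j)}|\le m+2\kappa m=mv\quad\text{a.s.}
\end{align}
Given $(Z_i)_{i\ne j}$, the variable $g_j$ has mean zero and $F^{(j)}$ is constant. Using $|x|=2x_+-x$, we obtain
\begin{align*}
M_m'(\lambda)&=\sum_j\E\, g_j\big(e^{\lambda F}-e^{\lambda F^{(j)}}\big)\le\sum_j\E\big|e^{\lambda F}-e^{\lambda F^{(j)}}\big|\\
&=2\sum_j\E\big(e^{\lambda F}-e^{\lambda F^{(j)}}\big)_++m\{M_{m-1}(\lambda)-M_m(\lambda)\}\\
&\le2mv\lambda M_m(\lambda)+m\{M_{m-1}(\lambda)-M_m(\lambda)\}.
\end{align*}
The last step uses $(e^x-e^y)_+\le e^x|x-y|$ and (\ref{eq:total}). By the induction hypothesis, $u(\lambda)=e^{-mv\lambda^2}M_m(\lambda)$ satisfies $u'\le m(1-u)$ and $u(0)=1$. Hence $e^{m\lambda}(u-1)$ is nonincreasing and $u\le1$, which completes the induction.

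The same argument applies to $-F$, so $P(|F([n])|>t)\le2e^{-t^2/(4nv)}$. Assumption \ref{as:total} also gives $|n(\widehat R-R)-F([n])|\le\kappa$. If $\eps\ge2\kappa/n$, we take $t=n\eps/2$. If $\eps<2\kappa/n$ and $\eps\le1$, the claimed bound exceeds one. The case $\eps>1$ is trivial.
\end{proof}

The next proof starts from the exchangeable pairs identity of \citet{chatterjee}, and its decoupling step is in the spirit of \citet{blm}. The point to notice is that each coordinate contributes at most one to $V$.

\begin{proof}[Proof of Proposition \ref{prop:snowball}]
Let $w_j$ be the number of indices that refer $j$, and let $H^j=H(\sigma^j)$. Then $|H-H^j|\le2+w_j$. Flipping coordinate $j$ preserves the law of $\sigma$, exchanges $H$ and $H^j$, and changes the sign of $\sigma_jh_j$. Therefore
\begin{align*}
\E\,\sigma_jh_je^{\lambda H}&=\tfrac12\E\,\sigma_jh_j\big(e^{\lambda H}-e^{\lambda H^j}\big)\le\tfrac12\E\big|e^{\lambda H}-e^{\lambda H^j}\big|\\
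&=\E\big(e^{\lambda H}-e^{\lambda H^j}\big)_+\le\E\,e^{\lambda H}\big(1-e^{-\lambda(2+w_j)}\big).
\end{align*}
Put $V=\sum_j(1-e^{-\lambda(2+w_j)})$, and let $\widetilde\E$ denote expectation under the law with density proportional to $e^{\lambda H}$. Summing over $j$ gives $\widetilde\E(V-H)\ge0$. By Jensen's inequality,
\begin{align*}
\frac{\E e^{\lambda V}}{\E e^{\lambda H}}=\widetilde\E e^{\lambda(V-H)}\ge1 .
\end{align*}
Next,
\begin{align*}
V\le2m\lambda+\sum_j(1-e^{-\lambda w_j})=2m\lambda+\E\big[\,|\mathcal W(A)|\ \big|\ \sigma\big].
\end{align*}
Another application of Jensen's inequality proves the first claim. For the second, $\sum_jw_j\le mD$ gives $V\le(D+2)m\lambda$. The same steps apply with $-h_j$ in place of $h_j$.
\end{proof}

We now bound the first wave when each $h_i$ compares a count with a threshold.

\begin{lemma}
\label{lem:cube}
Let $r\ge1$ be an integer. Suppose that $h_i=\ind\{K_i<r\}$, where
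\begin{align*}
K_i=c_i+\sum_{j\in N_i}\ind\{\sigma_j=\tau_{ij}\}
\end{align*}
for fixed integers $c_i\ge0$, sets $N_i\subseteq[m]\setminus i$ and signs $\tau_{ij}$. Then, for $0\le\lambda\le1/16$,
\begin{align*}
\log\E e^{\pm\lambda H}\le14m\lambda^2\sqrt r\,e^{4\lambda r}.
\end{align*}
\end{lemma}

\begin{proof}
Let $T_i$ be the event that $K_i\in\{r-1,r\}$. Index $i$ refers only members of $N_i$, and it refers no index unless $T_i$ occurs. For $J\subseteq[m]$ and $i\in J$, define
\begin{align*}
N_{i,J}=N_i\setminus\bigcup_{l\in J,\,l<i}N_l,\qquad s_{i,J}=|N_{i,J}|.
\end{align*}
Fix $A$ and let $A^*=\{i\in A:T_i\text{ occurs}\}$. Then $|\mathcal W(A)|\le\sum_{i\in A^*}s_{i,A^*}$. Also, $s_{i,A^*}\le s_{i,J}$ whenever $i\in J\subseteq A^*$. Expanding the product, we find that
\begin{align}
\label{eq:expand}
e^{\lambda|\mathcal W(A)|}\le\prod_{i\in A^*}\big\{1+(e^{\lambda s_{i,A^*}}-1)\big\}\le\sum_{J\subseteq A}\ \prod_{i\in J}\ind_{T_i}\,(e^{\lambda s_{i,J}}-1).
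\end{align}

Fix $J$ and $i\in J$. The event $\bigcap_{l\in J,\,l<i}T_l$ is invariant under the group of flips of the coordinates in $N_{i,J}$. Under a uniformly chosen element of this group, $K_i$ is a nonnegative integer plus a $\Bin(s_{i,J},1/2)$ variable. For $T_i$ to occur, this variable must take one of two values, each at most $r$. Let $p(s)=\max_{t\le r}P(\Bin(s,1/2)=t)$. Repeated use of Lemma \ref{lem:invariant} gives
\begin{align*}
P\Big(\bigcap_{i\in J}T_i\Big)\le\prod_{i\in J}2p(s_{i,J}).
\end{align*}
Hence the expectation of (\ref{eq:expand}) over $\sigma$ is at most $(1+\eta)^{|A|}$, where $\eta=\sup_{s\ge0}2p(s)(e^{\lambda s}-1)$. Averaging over $A$ gives $\E e^{\lambda|\mathcal W(A)|}\le e^{m\lambda\eta}$.

To bound $\eta$, we use $e^{\lambda s}-1\le\lambda se^{\lambda s}$. For $s\le4r$, (B1) gives the bound $4\lambda\sqrt r\,e^{4\lambda r}$. For $s>4r$, (B2) gives the bound $2\lambda se^{-s/16}\le12\lambda$. Thus $\eta\le12\lambda\sqrt r\,e^{4\lambda r}$, and Proposition \ref{prop:snowball} completes the proof.
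\end{proof}

\begin{lemma}
\label{lem:oneclass}
Let $X_1,\ldots,X_m$ be i.i.d.\ with law $\mu$, and let $B(x)$ be the sections of a measurable subset of $\mathcal X^2$. For an integer $r\ge1$, define
\begin{align*}
f_j(x)=\ind\Big\{\sum_{i\ne j}\ind\{X_i\in B(x)\}<r\Big\},\qquad F=\sum_{j=1}^m\Big(f_j(X_j)-\int f_j\,d\mu\Big).
\end{align*}
Then $\log\E e^{\pm\lambda F}\le56m\lambda^2\sqrt r\,e^{8\lambda r}$ for $0\le\lambda\le1/32$.
\end{lemma}

\begin{proof}
Draw $2m$ points $x_j^+,x_j^-$ independently from $\mu$, together with independent uniform signs $\sigma_j$. Put $X_j=x_j^{\sigma_j}$ and $X_j'=x_j^{-\sigma_j}$. Then $F$ is the conditional expectation, given $X_1,\ldots,X_m$, of
\begin{align*}
\sum_j\{f_j(X_j)-f_j(X_j')\}=H^+-H^-,\qquad H^\pm=\sum_j\sigma_jf_j(x_j^\pm).
\end{align*}
Given the $2m$ points, $H^+$ has the form in Lemma \ref{lem:cube}. Here $c_j$ counts the pairs $i\ne j$ with both points in $B(x_j^+)$, and $N_j$ consists of the pairs $i\ne j$ with exactly one point there. The same is true of $H^-$. By the Jensen and Cauchy--Schwarz inequalities,
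\begin{align*}
\E e^{\pm\lambda F}\le\big(\E e^{\pm2\lambda H^+}\,\E e^{\mp2\lambda H^-}\big)^{1/2},
\end{align*}
and we apply Lemma \ref{lem:cube} at $2\lambda$.
\end{proof}

We need two facts about the majority vote. First, since $r_0+r_1=k+1$, the winning label is the one that reaches its quota first. Let $B_y(x;I)$ be the set of covariate values that, seen from $x$, precede the $r_{1-y}$th nearest point of label $1-y$ in $I$. If there is no such point, let $B_y(x;I)=\mathcal X$. For $|I|\ge k$,
\begin{align}
\label{eq:race}
\hat g(x;I)=y\iff\big|\{i\in I:Y_i=y,\ X_i\in B_y(x;I)\}\big|\ge r_y .
\end{align}
The set $B_y(x;I)$ depends only on the points of label $1-y$. The second fact is the classical bound on the probability of a tie.

\begin{lemma}
\label{lem:ego}
Let $T(x)$ be the event that either $r_1-1$ or $r_1$ of the $k$ nearest neighbors of $x$ in $[n]$ have label $1$. Then $P(T(x))\le8/\sqrt k$, and
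\begin{align*}
\sum_{j=1}^n\ind\{\hat g(x;[n]\setminus j)\ne\hat g(x;[n])\}\le k\ind_{T(x)}.
\end{align*}
\end{lemma}

\begin{proof}
A deletion changes the vote count by at most one, and only if the deleted point is one of the $k$ neighbors. This proves the second claim.

For the first, condition on the index set $S$ of the $k$ neighbors and on the observations outside $S$. The selection event states that each point of $S$ precedes the first point outside $S$. The points of $S$ are therefore conditionally i.i.d., and the vote count is $\Bin(k,\theta)$ for some $\theta$. For $t\in\{r_1-1,r_1\}$ we have $\min(t,k-t)\ge k/2-1$, so $\theta^t(1-\theta)^{k-t}\le4\cdot2^{-k}$. The claim now follows from (B1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:majority}]
We may assume that $\pi=P(Y_1=1)\in(0,1)$, since otherwise $\widehat R=R=0$. Let $\mu_y$ be the law of $X_1$ given $Y_1=y$, and let $Q_y(I)=\mu_y\{x:\hat g(x;I)\ne y\}$. Then
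\begin{align*}
n(\widehat R-R)=F_0+F_1+\Delta_0+\Delta_1+\Lambda,
\end{align*}
where
\begin{align*}
F_y&=\sum_{j:Y_j=y}\big[\ind\{\hat g(X_j;[n]\setminus j)\ne y\}-Q_y([n]\setminus j)\big],\\
\Delta_y&=\sum_{j:Y_j=y}\big[Q_y([n]\setminus j)-Q_y([n])\big],\\
\Lambda&=\Big(\sum_jY_j-n\pi\Big)\big(Q_1([n])-Q_0([n])\big).
\end{align*}
We claim that each of these five terms $W$ satisfies
\begin{align}
\label{eq:five}
\E e^{\lambda|W|}\le3\exp\big(56n\lambda^2\sqrt k\,e^{8\lambda k}\big),\qquad0\le\lambda\le1/32 .
\end{align}

For $F_y$, condition on the selected set $\{j:Y_j=y\}$ and on all observations outside it. The selected covariates are i.i.d.\ with law $\mu_y$. The sets $B_y(x;[n])$ are now fixed, and they do not change when a selected point is deleted. By (\ref{eq:race}), Lemma \ref{lem:oneclass} applies with $r=r_y\le k$ and $m\le n$, and (\ref{eq:five}) follows.

For $\Delta_y$, Lemma \ref{lem:ego} gives $|\Delta_y|\le k\int\ind_{T(x)}\,d\mu_y(x)$. By Jensen's inequality,
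\begin{align*}
\E e^{\lambda|\Delta_y|}\le1+8k^{-1/2}(e^{\lambda k}-1)\le\exp\big(8\lambda\sqrt k\,e^{\lambda k}\big).
\end{align*}
This implies (\ref{eq:five}) if $\lambda\ge1/n$. If $\lambda<1/n$, then $\lambda|\Delta_y|\le1$, which also suffices. Finally, Hoeffding's lemma gives $\E e^{\lambda|\Lambda|}\le2e^{n\lambda^2/8}$.

By (\ref{eq:five}) and a union bound,
\begin{align*}
P(|\widehat R-R|>\eps)\le15\exp\big(-\lambda n\eps/5+56n\lambda^2\sqrt k\,e^{8\lambda k}\big).
\end{align*}
Put $u=\eps\sqrt k$ and $\lambda=\log(1+u)/(560k)$, which is at most $1/32$. Since $\sqrt{1+u}\,\log(1+u)\le u$, we have $\lambda\sqrt k\,e^{8\lambda k}\le\eps/560$. The exponent is therefore at most $-\lambda n\eps/10$, as required.
\end{proof}

For the lower bounds we use a blocking argument in the style of \citet{ms}.

\begin{lemma}
\label{lem:blocks}
Let $\zeta_1,\ldots,\zeta_M$ be independent and symmetric. Suppose that at least $M'$ of them satisfy $P(|\zeta_g|\ge r)\ge\theta$. For every integer $1\le t\le M'$,
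\begin{align*}
P\Big(\sum_g\zeta_g\ge\frac r4\max\{t,\sqrt{t\theta M'}\}\Big)\ge\frac12\Big(\frac{\min\{1,\theta M'/t\}}{43}\Big)^t .
\end{align*}
\end{lemma}

\begin{proof}
Form $t$ disjoint blocks of these $M'$ variables, each of size $s=\lfloor M'/t\rfloor\ge M'/(2t)$. In a given block, the number $K$ of terms with $|\zeta_g|\ge r$ stochastically dominates $\Bin(s,\theta)$. With probability at least $\min\{1,\theta s\}/2$,
\begin{align*}
K\ge\max\{1,\lfloor\theta s\rfloor\}\ge\max\{1,\theta M'/(4t)\}.
\end{align*}
Here we use (B3) if $\theta s\ge1$, and $1-e^{-\theta s}\ge\theta s/2$ otherwise.

Given the absolute values, the block sum is a Rademacher sum with variance at least $r^2K$. By the Paley--Zygmund inequality, it is at least $r\sqrt K/2$ with probability at least $3/32$. The blocks are independent, and the sum of the remaining terms is nonnegative with probability at least $1/2$. Multiplying these probabilities proves the lemma.
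\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $r=r_1$ and $M=\lfloor n/(4r)\rfloor$. Each observation joins group $g\in[M]$ with probability $2r/n$, and joins no group with the remaining probability, which is at least $1/2$. A member of group $g$ tosses a fair coin. On heads, its covariate is the $g$th unit vector of $\mathbb R^M$ and its label is $1$. All other observations lie at the origin and have label $0$.

Let $s_g$ be the size of group $g$. Call the group \emph{good} if $\max(r,2r-3\sqrt r)\le s_g\le2r$. By (B3), the upper inequality holds with probability at least $1/2$. By Cantelli's inequality, the lower one fails with probability at most $1/3$. Each group is thus good with probability at least $1/6$, so at least $M'=\lceil M/12\rceil$ groups are good with probability at least $1/12$. If $k/n$ is small enough, then with probability at least $1/20$ this occurs and more than $k$ observations join no group. We condition on such an assignment to groups.

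The numbers of heads $A_g\sim\Bin(s_g,1/2)$ are now independent. Both rules classify the origin correctly, also after a deletion. The neighbors of a unit vector are the points located there, followed by points at the origin. Since each unit vector has mass $r/n$, we have $n(\widehat R-R)=\sum_g\phi(A_g)$ for a function $\phi$ that depends on the rule. Let $A_g'$ be independent copies, and put $\zeta_g=\phi(A_g)-\phi(A_g')$.

For the majority vote, $\phi(a)=a\ind\{a\le r\}-r\ind\{a<r\}$. Thus $\phi(r)=r$, and $\phi\le0$ elsewhere. By (B1) and (B4), good groups satisfy $P(|\zeta_g|\ge r)\ge\theta$ with $\theta=c/\sqrt k$.

For the parity rule and $a\le k$, we have $\phi(a)=a$ if $a$ is odd and $\phi(a)=-r$ if $a$ is even. A good group has $1\le s_g\le2k$. By Pascal's identity, the probability that $A_g$ is at most $k$ and has a prescribed parity is at least
\begin{align*}
\tfrac12P\big(\Bin(s_g-1,1/2)\le k-1\big)\ge\tfrac14 .
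\end{align*}
We may therefore take $\theta=1/8$.

In both cases $r\asymp k$ and $M'\asymp n/k$. We apply Lemma \ref{lem:blocks} with
\begin{align*}
t=\left\lceil C_0\,\frac{n\eps}{k}\min\{1,\eps/\theta\}\right\rceil,
\end{align*}
where the universal constant $C_0$ is large enough that the threshold in the lemma exceeds $2n\eps$. Since $\eps\ge k/n$, we have $t\le Cn\eps/k$. It follows that $t\le M'$ for small $\eps$, and that $t/(\theta M')\le C\eps/\theta$. Conditionally on the assignment,
\begin{align*}
P(|\widehat R-R|>\eps)\ge\frac12P\Big(\sum_g\zeta_g>2n\eps\Big)\ge\frac14\exp\{-Ct\log(e+\eps/\theta)\}.
\end{align*}
Considering the cases $\eps\le\theta$ and $\eps>\theta$ separately, we see that
\begin{align*}
t\log(e+\eps/\theta)\le C\Big(1+\frac{n\eps}{k}\log(1+\eps/\theta)\Big).
\end{align*}
Substituting the two values of $\theta$ and removing the conditioning proves the theorem.
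\end{proof}

\section{Proofs for Section \ref{sec:select}}
\begin{proof}[Proof of Proposition \ref{prop:onesided}]
We may assume that $L$ exceeds a universal constant. Set
\begin{align*}
q=48,\qquad a=\lceil L^{0.21}\rceil,\qquad D=L^{0.79},\qquad D'=\lceil2^{-q}D\rceil .
\end{align*}
A \emph{list} is a sequence $\mathbf i=(i_1,\ldots,i_s)$ of indices with $0\le s<q$. There are at most $qL^q$ lists. The sets $N_{i_1},\ldots,N_{i_s}$ partition $[m]$ into at most $2^q$ cells. An index $i$ is \emph{close} to $\mathbf i$ if $|N_i\triangle G_i|\le D$ for some union of cells $G_i$, and \emph{far} from $\mathbf i$ otherwise. These notions do not depend on $\sigma$. Finally, $i$ is \emph{tied} if $|b(N_i)-r|\le a$.

\medskip\noindent
\emph{Step 1: Some list leaves few far ties.}
Call $(i_1,\ldots,i_q)$ a \emph{chain} if each $i_s$ is far from $(i_1,\ldots,i_{s-1})$. Fix a chain and $s\le q$. Summing over the cells $\Gamma$ of $(i_1,\ldots,i_{s-1})$, we have
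\begin{align*}
\sum_\Gamma\min\{|\Gamma\cap N_{i_s}|,|\Gamma\setminus N_{i_s}|\}>D .
\end{align*}
Some cell therefore contains $D'$ disjoint pairs, each with exactly one member in $N_{i_s}$. Let $K\sim\Bin(D',1/2)$ count the pairs whose two signs differ.

Consider the event that $i_1,\ldots,i_{s-1}$ are tied and $K\ge D'/4$. It is invariant under the group generated by the transpositions of these pairs. Under a uniformly chosen element of this group, $b(N_{i_s})$ is a constant plus a $\Bin(K,1/2)$ variable. Lemma \ref{lem:invariant}, (B1) and (B2) give
\begin{align*}
P(i_1,\ldots,i_s\text{ are tied})\le p\,P(i_1,\ldots,i_{s-1}\text{ are tied})+e^{-D'/8},
\end{align*}
where $p=2(2a+1)/\sqrt{D'}\le CL^{-0.185}\le1$. The expected number of chains whose entries are all tied is thus at most $L^q(p^q+qe^{-D'/8})$.

If every list has more than $L^{0.9}$ indices that are far and tied, then there are more than $L^{0.9q}$ such chains. By Markov's inequality, this has probability at most
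\begin{align*}
L^{0.1q}\big(p^q+qe^{-D'/8}\big)\le CL^{-0.085q}\le CL^{-4}.
\end{align*}

\medskip\noindent
\emph{Step 2: Far indices.}
Following \citet{dw}, we compare with holdout estimates. Partition $[m]$ into at most $2L/a$ blocks of size at most $a$. Define $\tilde h_i$ like $h_i$, but with the block of $i$ removed from $N_i$. Then $\tilde h_i=h_i$ unless $i$ is tied.

Fix a list and a block, and condition on the signs outside the block. By Hoeffding's inequality, the sum of $\sigma_i\tilde h_i$ over the far indices in the block exceeds $aL^{-0.1}/2$ with probability at most $\exp(-L^{0.01}/8)$. We take a union bound over blocks and lists. With probability at least $1-CL^{-4}$, every list satisfies
\begin{align*}
\sum_{i\text{ far}}\sigma_ih_i\le L^{0.9}+|\{i:i\text{ is far and tied}\}| .
\end{align*}

\medskip\noindent
\emph{Step 3: Close indices.}
Fix a list, and fix a set $G_i$ for each close index $i$. Let $t$ assign a value in $\{0,\ldots,m\}$ to each cell, and extend it additively to unions of cells. For close $i$, define
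\begin{align*}
h_i^t=\ind\big\{t(G_i)+b(N_i\setminus G_i)-b\big(G_i\setminus(N_i\cup\{i\})\big)\ge r\big\},
\end{align*}
and put $h_i^t=0$ for far $i$. Each $h_i^t$ depends on at most $D$ coordinates, none of which is $i$. By the second part of Proposition \ref{prop:snowball},
\begin{align*}
P\Big(\sum_i\sigma_ih_i^t>L^{0.9}\Big)\le\exp\Big(-\frac{L^{1.8}}{4(D+2)L}\Big)\le\exp(-L^{0.01}/12).
\end{align*}
There are at most $qL^q(L+1)^{2^q}$ choices of the list and of $t$. With probability at least $1-CL^{-4}$, all of these sums are therefore at most $L^{0.9}$.

Now let $t$ be the actual vector of cell counts. Since $i\notin N_i$, the quantity compared with $r$ in $h_i^t$ equals $b(N_i)+b_i\ind\{i\in G_i\}$. Hence, for close $i$, we have $h_i^t=h_i$ when $\sigma_i=-1$ and $h_i^t\ge h_i$ when $\sigma_i=1$. In both cases $\sigma_ih_i\le\sigma_ih_i^t$. On the event above, every list thus satisfies
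\begin{align*}
\sum_{i\text{ close}}\sigma_ih_i\le L^{0.9}.
\end{align*}

Applying Steps 2 and 3 to the list supplied by Step 1 gives $H\le3L^{0.9}$ with probability at least $1-CL^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Fix $k$. Draw $2n$ i.i.d.\ observations and independent uniform signs $\sigma_1,\ldots,\sigma_{2n}$, and let $I=\{i:\sigma_i=1\}$. For an index $i$ with label $y$, define
\begin{align*}
N_i=\{j\in[2n]\setminus i:Y_j=y,\ X_j\in B_y(X_i;I)\},\qquad h_i=\ind\{b(N_i)\ge r_y\}.
\end{align*}
Condition on the observations and on the signs of the points with label $1-y$. The sets $N_i$ for the indices with label $y$ are then fixed, so Proposition \ref{prop:onesided} applies to these indices with $L=2n$. Combining the two labels, we obtain
\begin{align*}
P\Big(\sum_{i=1}^{2n}\sigma_ih_i>6(2n)^{0.9}\Big)\le Cn^{-4}.
\end{align*}

We now condition on the event $|I|=n$, which has probability at least $1/(2\sqrt n)$. The observations in $I$ and in its complement form independent training and test samples of size $n$. By (\ref{eq:race}), $h_i=\ind\{\hat g(X_i;I\setminus i)=Y_i\}$. Hence $\sum_i\sigma_ih_i=n(R_k'-\widehat R_k)$, where $R_k'$ is the error rate on the test sample. It follows that
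\begin{align*}
P(R_k'-\widehat R_k>12n^{-0.1})\le Cn^{-3.5}.
\end{align*}
By Hoeffding's inequality, $P(R_k-R_k'>n^{-0.1})\le\exp(-2n^{0.8})$. A union bound over $k$ proves the first claim.

Since risks lie in $[0,1]$, the first claim implies that, for every $k$,
\begin{align*}
\E R_{\hat k}\le\E\widehat R_{\hat k}+Cn^{-1/10}\le\E\widehat R_k+Cn^{-1/10}.
\end{align*}
Finally, $\E\widehat R_k=n^{-1}\sum_j\E R_k([n]\setminus j)$. By Lemma \ref{lem:ego}, this differs from $\E R_k$ by at most $8\sqrt k/n\le8/\sqrt n$, which proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Azadkia(2019)]{azadkia}
Azadkia, M. (2019). Optimal choice of $k$ for $k$-nearest neighbor regression. arXiv:1909.05495.

\bibitem[Bax et~al.(2019)]{bax}
Bax, E., Weng, L., and Tian, X. (2019). Speculate-correct error bounds for $k$-nearest neighbor classifiers. \emph{Machine Learning}, 108:2087--2111.

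\bibitem[Boucheron et~al.(2003)]{blm}
Boucheron, S., Lugosi, G., and Massart, P. (2003). Concentration inequalities using the entropy method. \emph{Annals of Probability}, 31:1583--1614.

\bibitem[Bousquet and Elisseeff(2002)]{be}
Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{Journal of Machine Learning Research}, 2:499--526.

\bibitem[Bousquet et~al.(2020)]{bkz}
Bousquet, O., Klochkov, Y., and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable algorithms. In \emph{Conference on Learning Theory}.

\bibitem[Celisse and Mary-Huard(2018)]{celisse}
Celisse, A. and Mary-Huard, T. (2018). Theoretical analysis of cross-validation for estimating the risk of the $k$-nearest neighbor classifier. \emph{Journal of Machine Learning Research}, 19.

\bibitem[Chatterjee(2007)]{chatterjee}
Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probability Theory and Related Fields}, 138:305--321.

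\bibitem[Chatterjee et~al.(2025)]{cdh}
Chatterjee, S., Diaconis, P., and Holmes, S. (2025). Estimating the size of a set using cascading exclusion. arXiv preprint.

\bibitem[Devroye et~al.(1996)]{dgl}
Devroye, L., Gy\"orfi, L., and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[Devroye and Wagner(1979)]{dw}
Devroye, L. and Wagner, T.~J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Transactions on Information Theory}, 25:202--207.

\bibitem[Feldman and Vondr\'ak(2019)]{fv}
Feldman, V. and Vondr\'ak, J. (2019). High probability generalization bounds for uniformly stable algorithms with nearly optimal rate. In \emph{Conference on Learning Theory}.

\bibitem[Kaas and Buhrman(1980)]{kaas}
Kaas, R. and Buhrman, J.~M. (1980). Mean, median and mode in binomial distributions. \emph{Statistica Neerlandica}, 34:13--18.

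\bibitem[Lei(2025)]{lei}
Lei, J. (2025). A modern theory of cross-validation through the lens of stability. arXiv:2505.23592.

\bibitem[Lunde(2023)]{lunde}
Lunde, R. (2023). On the validity of conformal prediction for network data under non-uniform sampling. arXiv preprint.

\bibitem[Maurer(2022)]{maurer}
Maurer, A. (2022). Concentration of the missing mass in metric spaces. arXiv preprint.

\bibitem[Meir and Wigderson(2019)]{mw}
Meir, O. and Wigderson, A. (2019). Prediction from partial information and hindsight, with application to circuit lower bounds. \emph{Computational Complexity}, 28:145--183.

\bibitem[Montgomery-Smith(1990)]{ms}
Montgomery-Smith, S.~J. (1990). The distribution of Rademacher sums. \emph{Proceedings of the American Mathematical Society}, 109:517--522.

\bibitem[Radovanovi\'c et~al.(2010)]{hubs}
Radovanovi\'c, M., Nanopoulos, A., and Ivanovi\'c, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. \emph{Journal of Machine Learning Research}, 11:2487--2531.

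\bibitem[Rogers and Wagner(1978)]{rogers}
Rogers, W.~H. and Wagner, T.~J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Annals of Statistics}, 6:506--514.

\bibitem[Stone(1977)]{stone}
Stone, C.~J. (1977). Consistent nonparametric regression. \emph{Annals of Statistics}, 5:595--620.

\end{thebibliography}

\end{document}
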